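\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.2cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\E}{\dot{\mathcal{E}}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\MM}{\mathsf{M}}
\title{\textbf{Scattering for Charged Klein-Gordon Fields on\\ De Sitter-Reissner-Nordstr\"om Black Holes beyond Weak Coupling}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove uniform boundedness and asymptotic completeness for the charged Klein-Gordon equation outside any subextremal De Sitter-Reissner-Nordstr\"om black hole, for every charge of the field, as soon as its mass satisfies $m^2\geq 2\Lambda/3$. The estimates are uniform over all nonzero Fourier modes of the Kaluza-Klein extension. For smaller masses we show that only spherically symmetric modes can grow. For each charge and all but finitely many masses, completeness holds once a finite dimensional space is removed.
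\end{abstract}

\section{Introduction}

A field outside a black hole is expected to leave every bounded region and to be determined by the radiation it sends through the horizons. Asymptotic completeness is the precise form of this expectation. For a charged scalar field around a charged black hole there is no positive conserved energy to start from. The electrostatic potential takes different values on the two horizons, and waves whose frequency lies between these values are amplified. Because of this \emph{superradiance}, even the boundedness of the evolution is in question.

Bachelot \cite{Ba} developed the one dimensional theory for step-like potentials, and showed that real resonances lead to growing solutions. Georgescu-G\'erard-H\"afner \cite{GGH} proved completeness on slowly rotating De Sitter-Kerr black holes at fixed azimuthal number, and Millet \cite{Mi} solved the corresponding Goursat problem. On Kerr, a full scattering theory is due to Dafermos-Rodnianski-Shlapentokh-Rothman \cite{DRS2}. Our starting point is the work of Besset \cite{Be} on De Sitter-Reissner-Nordstr\"om. He realizes the charged equation as a Fourier mode of a wave equation on a circle extension of the spacetime. For each fixed mode $\z\neq0$ he proves boundedness, completeness and solvability of the Goursat problem when the charge product $s=qQ$ satisfies $|s|<s_0(\z)$.

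This smallness cannot simply be dropped. Besset-H\"afner \cite{BH} constructed a spherically symmetric growing mode when $\Lambda$ and $q\neq0$ are small and $m^2\leq c_0q^2$. Numerical studies \cite{Zhu,KZ} find instabilities only in spherical symmetry. For large charges, the best rigorous result we know is due to Gajic \cite{Ga}. He proves energy boundedness and integrated decay at the conformal mass $m^2=2\Lambda/3$ when the black hole is nearly extremal and $M^2\Lambda$ is small or zero. Away from extremality, his large charge estimates assume mode stability on the real axis.

Here we prove mode stability outside a bounded set of spherically symmetric cases, and deduce a scattering theory for all charges and masses that is uniform in $\z$. We split the radial interval where the local frequency vanishes, and obtain incompatible signs for the derivative of the modulus of a mode. Hintz \cite{Hi} uses this splitting for uncharged fields on De Sitter-Kerr with $0\leq m^2\leq\sqrt2\Lambda$. We propagate the signs with invariant discs for the Riccati equation, a technique of Finster-Schmid \cite{FS}; monotonicity results for such moduli go back to Hartman \cite{Ha}. The new ingredient is a family of discs, built on the weight $r+r_0$, that works for all charges and arbitrarily large masses. Uniformity in $\z$ rests on the principle of \cite{DRS1} that superradiant frequencies are not trapped.

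\paragraph{Plan of the paper.}
\begin{itemize}
\item \textbf{Section \ref{S2}} describes the extended spacetime and its horizons.
\item \textbf{Section \ref{S3}} proves mode stability.
\item \textbf{Section \ref{S4}} proves boundedness and completeness.
\item \textbf{Section \ref{S5}} identifies the wave operators with traces and solves the Goursat problem.
\end{itemize}

\paragraph{Statement of the main scattering results.}
Fix $M,\Lambda>0$ and $Q\neq0$ such that
\[
F(r)=1-\frac{2M}{r}+\frac{Q^2}{r^2}-\frac{\Lambda r^2}{3}
\]
has four simple zeros $r_n<0<r_c<r_-<r_+$. Let $x\in\R$ be defined by $\dd x=\dd r/F$ on $]r_-,r_+[$. On spherical harmonics of degree $\ell$, the product $u$ of the field with $r$ satisfies
\begin{equation}\label{KG}
\mathcal{P}u:=(\partial_t-\ii k)^2u-\partial_x^2u+\V u=0,\qquad k=\frac sr,\qquad \V=F\Big(\frac{\ell(\ell+1)}{r^2}+\frac{F_r}{r}+m^2\Big).
\end{equation}
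Put $k_\pm=s/r_\pm$. A \emph{mode} is a solution $\ee^{\ii\omega t}v(x)$ with $\Im\omega\leq0$ and $v\sim c_\pm\ee^{\mp\ii(\omega-k_\pm)x}$ as $x\to\pm\infty$, where $c_\pm\neq0$. It is \emph{real} if $\omega\in\R$, and \emph{growing} otherwise.

\begin{theorem}[Mode stability]\label{T1}
There is $s_1\equiv s_1(M,Q,\Lambda)$ with the following property. Let $s\in\R$, $m\geq0$ and $\ell\geq0$ be not all zero. Then \eqref{KG} has no mode if any one of the following holds:
\[
\textup{(a)}\ \ell\geq1,\qquad \textup{(b)}\ m^2\geq\tfrac23\Lambda,\qquad \textup{(c)}\ r_+\leq2r_-,\qquad \textup{(d)}\ |s|\geq s_1.
\]
\end{theorem}

Case (c) confirms, in an explicit range and for all charges, the expectation in \cite{BH} that there is no growing mode when $\Lambda$ is large. The theorem also rules out the large mass instability suggested by the formal WKB computation of \cite{Ho}.

For $m>0$, let $\E$ be the homogeneous energy space of the extended wave equation, containing \emph{all} Fourier modes $\z\neq0$, and let $\ee^{\ii t\dot H}$ be the evolution. The charged Klein-Gordon equation is the case $\z=1$. Let $\dot{\mathscr{E}}_\pm$ be the energy spaces on the future and past horizons. These objects and the wave operators are defined in Sections \ref{S4} and \ref{S5}.

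\begin{theorem}[Boundedness and asymptotic completeness]\label{T2}
Let $m>0$. Assume \textup{(b)}, \textup{(c)} or \textup{(d)}, or that $|s|$ is smaller than a constant depending on $m$ and the black hole. Then:
\begin{enumerate}
\item $\sup_{t\in\R}\|\ee^{\ii t\dot H}\|_{\mathcal{B}(\E)}<\infty$.
\item The inverse wave operators $\boldsymbol\Omega^\pm$, which compare the evolution with transport along principal null geodesics, exist and are isomorphisms.
\item The traces on the horizons extend to isomorphisms $\mathbb{T}^\pm:\E\to\dot{\mathscr{E}}_\pm$. Thus the Goursat problem has a unique finite energy solution.
\end{enumerate}
\end{theorem}

\begin{theorem}[All charges and masses]\label{T3}
Let $s\in\R$ and $m>0$. The non-real spectrum of $\dot H$ consists of finitely many eigenvalues of finite algebraic multiplicity, with spherically symmetric eigenfunctions. Let $\Pi$ be the associated Riesz projection. There is a finite set $\mathcal{N}(s)\subset\,]0,\sqrt{2\Lambda/3}[$ such that:
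\begin{enumerate}
\item if $m\notin\mathcal{N}(s)$, the three conclusions of Theorem \ref{T2} hold with $\E$ replaced by $\ker\Pi$;
\item if $m\in\mathcal{N}(s)$, the evolution is unbounded on $\ker\Pi$.
\end{enumerate}
\end{theorem}

Neither exception can be removed: by \cite{BH}, both $\Pi\neq0$ and $\mathcal{N}(s)\neq\emptyset$ occur (Remark \ref{R1}). We do not determine the exact unstable set when (a)--(d) all fail, and we do not claim that the constants in (b) and (c) are optimal.

\paragraph{Notations and conventions.}
We choose the unit of length so that $r_-=1$, and write $L=\Lambda/3$, $\lambda=\ell(\ell+1)$ and $y=1/r$. A prime denotes $\partial_x$; derivatives in $r$ and $y$ are written as subscripts. We set $D_t=\partial_t-\ii k$ and $\vartheta(x)=\int_0^xk$. Unlabelled norms of functions of $x$ are $L^2$ norms.

\section{The extended spacetime}\label{S2}

\subsection{The wave equation and its harmonics}
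Following \cite{Be} (where $Q^2$ is normalized differently), we equip $\R_t\times\mathbb{S}^1_z\times\,]r_-,r_+[\,\times\mathbb{S}^2$ with the metric
\[
\widetilde g=F\dd t^2-F^{-1}\dd r^2-r^2g_{\mathbb{S}^2}-m^{-2}(\dd z+sy\,\dd t)^2 .
\]
The equation $\Box_{\widetilde g}(u/r)=0$ reads
\begin{equation}\label{ext}
(\partial_t-sy\partial_z)^2u+h_0u=0,\qquad h_0=-\partial_x^2+F\big(-y^2\Delta_{\mathbb{S}^2}+yF_r-m^2\partial_z^2\big).
\end{equation}
A \emph{harmonic} is the space of functions $\ee^{\ii\z z}\,Y_\ell\,u(x)$, where $\z\in\mathbb{Z}\setminus\{0\}$ and $Y_\ell$ belongs to a fixed orthonormal basis of spherical harmonics. On it, \eqref{ext} becomes \eqref{KG} with $(s,m)$ replaced by $(\z s,|\z|m)$.

\subsection{Principal null geodesics and horizons}
The principal null geodesics are tangent to $\partial_t\mp\partial_x-sy\partial_z$. The coordinates
\begin{equation}\label{star}
(\tau,z^\star)=\Big(t\pm x,\ z\mp s\int_0^xy\,\dd x\Big)
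\end{equation}
are constant along them, and $\widetilde g$ extends smoothly to $r=r_\pm$ in either system. With the upper signs, $\{r=r_-\}$ is the future event horizon $\mathscr{H}^+$ and $\{r=r_+\}$ is the past cosmological horizon $\mathscr{I}^-$. The lower signs give $\mathscr{H}^-$ and $\mathscr{I}^+$. The horizons at $r_\pm$ are generated by the Killing fields $X_\pm=\partial_\tau-sr_\pm^{-1}\partial_{z^\star}$. With $\kappa_\pm=F_r(r_\pm)/2$, the function $F$ is comparable to $\ee^{2\kappa_\pm x}$ as $x\to\pm\infty$.

\subsection{The horizon function}
Put $G=y^2F$, so that $\partial_x=-G\partial_y$. With $a=1/r_+$, $c=1/r_c$ and $d=-1/r_n$,
\begin{equation}\label{G1}
G=y^2-2My^3+Q^2y^4-L=Q^2(y-a)(y+d)(1-y)(c-y),\qquad \frac1d=\frac1a+1+\frac1c .
\end{equation}
The last relation expresses $G_y(0)=0$. The exterior is $a<y<1$. Let $\sigma=2\kappa_->0$. The conditions $G(1)=0$ and $G_y(1)=-\sigma$ give
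\begin{equation}\label{G2}
2M=2Q^2+2L+\sigma,\qquad 1=Q^2+3L+\sigma .
\end{equation}
Hence $G=Q^2y^2(1-y)^2+\sigma y^2(1-y)-L(1-y)^2(1+2y)$, and $G\geq0$ means that
\begin{equation}\label{G3}
L(1+2y)\leq y^2\Big(Q^2+\frac{\sigma}{1-y}\Big)\qquad(a\leq y<1).
\end{equation}
Finally, $G(a)=0$ and $2M>Q^2a$ imply $L<a^2$.

\section{Mode stability}\label{S3}

\subsection{Outgoing solutions}
A function $\ee^{\ii\omega t}v$ solves \eqref{KG} if and only if
\begin{equation}\label{ODE}
v''+Pv=0,\qquad P=K^2-\V,\qquad K=\omega-k .
\end{equation}
In the variable $r$, the points $r_\pm$ are regular singular. Let $S=\omega x-\vartheta$. For $\Im\omega\leq0$, let $v_\pm$ be the Frobenius solution for which $\ee^{\pm\ii S}v_\pm$ is analytic at $r_\pm$ with value $1$. Modes correspond to zeros of the Wronskian $\W(\omega)=v_-'v_+-v_-v_+'$.

\begin{lemma}\label{Jost}
The function $\W$ is continuous in $(\omega,s,m)$. It is the product of $\prod_\pm\Gamma\big(1+\ii(\omega-k_\pm)/|\kappa_\pm|\big)$ with an entire function of $(\omega,m^2)$. Uniformly in $\Im\omega\leq0$, and locally uniformly in $(s,m)$,
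\[
\W=2\ii\omega+O(1),\qquad |v_\pm|+\langle\omega\rangle^{-1}|v_\pm'|\leq C\langle x\rangle\,\ee^{\pm x\Im\omega}.
\]
\end{lemma}
\begin{proof}
The Frobenius recursion at $r_\pm$ has denominators $j\big(j+\ii(\omega-k_\pm)/|\kappa_\pm|\big)$, $j\geq1$. This gives the first two assertions. For bounded $\omega$, the bounds follow from the usual Volterra equations, since $P$ tends exponentially to a constant at each end. For large $\omega$, write $v=g_1+g_2$ and $v'=\ii K(g_1-g_2)$. Then $g=(g_1,g_2)$ solves $g'=\mathrm{diag}(\ii K,-\ii K)g+O(F/|\omega|)g$. Volterra iteration shows that $\ee^{\pm\ii S}v_\pm$ and $\ee^{\pm\ii S}v_\pm'/(\mp\ii K)$ equal $1+O(1/|\omega|)$, uniformly in $x$.
\end{proof}

In particular, $\W$ is holomorphic near $\{\Im\omega\leq0\}$ and has finitely many zeros there. Their number is constant along any path of parameters on which no real mode occurs.

\subsection{Invariant discs}
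Let $P$ be real, and let $v$ solve $v''+Pv=0$ with $\Im(\bar vv')>0$. Write $v'/v=\xi+\ii\eta$. Given positive functions $\psi,\varphi$, set
\[
f=\psi\varphi,\qquad p=\frac{\psi'}{\psi},\qquad q=\frac{\varphi'}{\varphi},\qquad w=\psi\varphi'-\psi'\varphi=f(q-p),
\]
\[
e=f|v|^2\big[(\xi-p)(\xi-q)+(\eta-1/f)^2\big].
\]
Thus $e\leq0$ means that $v'/v$ lies in the closed disc with diameter $[p+\ii/f,\,q+\ii/f]$. In that case $\xi$ lies between $p$ and $q$.

\begin{lemma}\label{disc}
Suppose that $w>0$ on an interval, and that
\begin{equation}\label{pair}
\psi''/\psi\ \leq\ f^{-2}-P\ \leq\ \varphi''/\varphi
\end{equation}
there. Then $\max(e,0)/w$ is nonincreasing.
\end{lemma}
\begin{proof}
Call the three members of \eqref{pair} $A\leq\delta\leq B$. We have
\[
e=f|v'|^2-f'\,\Re(\bar vv')+(\psi'\varphi'+1/f)|v|^2-2\Im(\bar vv').
\]
The last term is constant. Differentiating and using the equation gives
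\[
e'=f|v|^2\big[(\delta-A)(\xi-q)-(B-\delta)(\xi-p)\big].
\]
Let $\varrho$ be the distance from $\xi$ to $[p,q]$. Then $e'\leq f|v|^2(B-A)\varrho$, while $\max(e,0)\geq f|v|^2(q-p)\varrho$. Since $w'=f(B-A)$, we obtain $e'\leq(w'/w)\max(e,0)$.
\end{proof}

Replacing $v(x)$ by $\bar v(-x)$ gives the mirror statement: if $w<0$ and \eqref{pair} holds, then $\max(e,0)/|w|$ is nondecreasing.

\subsection{Two properties of the horizon function}
Fix $r_0=1/y_0\in[r_-,r_+]$. We call $[r_-,r_0[$ the \emph{event side} and $]r_0,r_+]$ the \emph{cosmological side}. Define
\begin{equation}\label{theta}
\Theta=\frac{F}{(y-y_0)^2},\qquad H=y^2\Theta,\qquad \theta=\Theta\,\big(\alpha(y^2-a^2)+\beta\big),\qquad\alpha\geq0,\ \beta>0 .
\end{equation}

\begin{lemma}\label{convex}
\begin{enumerate}
\item On each side, $\theta_r$ is nonzero with the sign of $r_0-r$, and $\theta\to+\infty$ as $r\to r_0$.
\item Suppose that $\psi=r+r_0$, or that $\psi=r$ and $\alpha=0$. Then $\psi^{-2}H\theta_y$ is nondecreasing in $y$ on each side.
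\end{enumerate}
\end{lemma}
\begin{proof}
The limit is clear, because $F$ has at most a simple zero at $r_0$. Below we use that sums and products of nonnegative convex functions with the same monotonicity are again of this type.

\emph{Event side.} Here $y>y_0\geq a$. In the products
\begin{gather*}
H=Q^2\,\frac{y-a}{y-y_0}\,\frac{y+d}{y-y_0}\,(1-y)(c-y),\qquad\Theta=y^{-2}H,\\
(y^2-a^2)\Theta=Q^2\Big(\frac{y-a}{y-y_0}\Big)^2\Big(1+\frac ay\Big)\Big(1+\frac dy\Big)(1-y)(c-y),
\end{gather*}
every factor is nonnegative, nonincreasing and convex in $y$. Hence $-\theta_y$ is positive and nonincreasing. For $\psi=r+r_0$,
\[
\psi^{-2}H=y_0^2\cdot\frac{y^2}{y^2-y_0^2}\cdot\frac{y^2-a^2}{y^2-y_0^2}\cdot\frac{G}{y^2-a^2},
\]
and the two middle factors are nonincreasing. The last factor has logarithmic derivative
\[
\frac1{y+d}-\frac1{y+a}-\frac1{1-y}-\frac1{c-y}.
\]
This expression decreases on $[0,1[$ because $d<a$, and it vanishes at $y=0$ by \eqref{G1}. So $\psi^{-2}H$ is nonincreasing, which proves 2 in this case.

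For $\psi=r$ and $\alpha=0$, we have $\psi^{-2}H\theta_y=-\beta H\Theta_r$. Now $H$ increases with $r$, and
\[
\Theta=Lr_0^2(r-r_-)(r-r_c)\,\frac{r_+-r}{r_0-r}\,\frac{r-r_n}{r_0-r}
\]
is increasing and convex in $r$. So $H\Theta_r$ is nondecreasing in $r$, as required.

\emph{Cosmological side.} Let $\varrho=r-r_0$ and expand $r^2F=\Delta_0+\Delta_1\varrho+\Delta_2\varrho^2-4Lr_0\varrho^3-L\varrho^4$. Since $\Theta=r_0^2r^2F/\varrho^2$,
\[
-r_0^{-2}\Theta_r=(2\Delta_0+\Delta_1\varrho)\varrho^{-3}+2L(r+r_0).
\]
Write $r^2F=(r_+-r)g(r)$, so that $g(r_0)\geq0$ and $g_r(r_0)>0$. Then $\Delta_0\geq0$ and
\[
\Delta_0+\Delta_1\varrho=(r_+-r)g(r_0)+\varrho\,(r_+-r_0)g_r(r_0)>0 .
\]
Therefore $(2\Delta_0+\Delta_1\varrho)\varrho^{-3}$ is positive and decreasing, and so is $-\Theta_r/r$. In other words, $\Theta$ is a decreasing convex function of $r^2$. The factor $\alpha(r^{-2}-a^2)+\beta$ is positive, nonincreasing and convex in $r^2$. Hence $-\theta_r/r$ is positive and nonincreasing in $r$. For either choice of $\psi$,
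\[
\psi^{-2}H\theta_y=\frac{r}{\psi^2}\cdot\Theta\cdot\frac{-\theta_r}{r}
\]
is a product of nonnegative nonincreasing functions of $r$.
\end{proof}

\begin{lemma}\label{poly}
Let $r_-<r_0<r_+$, $\psi=r+r_0$, $\varphi_0=1/(\psi|y-y_0|)$ and $U=2My-2Q^2y^2-2L$. Then, for $r\neq r_0$,
\[
\psi''/\psi\ \leq\ GU\ \leq\ \varphi_0''/\varphi_0 .
\]
\end{lemma}
\begin{proof}
By \eqref{G2}, $U=2Q^2y(1-y)+\sigma y-2L(1-y)$, which is nonnegative by \eqref{G3}. Since $rF_r=U+2L(1-r^2)\leq U$, we get $\psi''/\psi=(r/\psi)\,G\,rF_r\leq GU$.

Put $Y=y^2$ and $T=y_0^2$, so that $\varphi_0=yy_0/|Y-T|$. Then
\[
\frac{\varphi_0''}{G\varphi_0}-U=\frac{2G(Y+3T)-y^{-1}G_y(Y^2-T^2)}{(Y-T)^2}-U=\frac{2N}{(Y-T)^2},
\]
where
\[
N=T(3Y+T)-4MyT(Y+T)+Q^2YT(Y+3T)-L(Y+3T)+L(Y-T)^2 .
\]
Multiply the first term by $1=Q^2+3L+\sigma$ and substitute for $M$ from \eqref{G2}. This gives $N=Q^2N_1+\sigma N_2+LN_3$, where $B=Y(3-y)+T(1-3y)$ and
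\[
N_1=(1-y)TB,\quad N_2=T\big(B+y(T-Y)\big),\quad N_3=(1-y)\big(4T(T+Y)-(1+y)(3T+Y)\big).
\]
The function $B$ is affine in $T$, positive at $T=0$, and equal to $(1-y)^3$ at $T=1$. So $N_1\geq0$. Let $\mu=\min(y,y_0)$. If $y\leq y_0$, then
\begin{align*}
(1-\mu)N_2-N_1&=Ty(1-y)(T-Y),\\
(1+2\mu)N_1+\mu^2N_3&=(1-Y)(T-Y)(T+Y-2yT).
\end{align*}
If $y_0\leq y$, then
\begin{align*}
(1-\mu)N_2-N_1&=T(y-y_0)\big[(1-y)(2Y+T-yy_0)+y(Y-T)\big],\\
(1+2\mu)N_1+\mu^2N_3&=2T(1-y)(1+y_0)(y-y_0)\big[y(1-y)+y_0(1-y_0)+y_0(y-y_0)\big].
\end{align*}
All four expressions are nonnegative; for the second, use $2yT\leq2yy_0\leq Y+T$. Applying \eqref{G3} at $\mu$, we conclude that
\[
N\geq\Big(Q^2+\frac\sigma{1-\mu}\Big)N_1+LN_3\geq\frac{L}{\mu^2}\big((1+2\mu)N_1+\mu^2N_3\big)\geq0.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{T1}}
\paragraph{Step 1: a real mode is superradiant.}
Let $v$ be a real mode. Since $\Im(\bar vv')$ is constant,
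\[
-(\omega-k_+)|c_+|^2=(\omega-k_-)|c_-|^2 .
\]
If both sides vanish, then $s=\omega=0$. Multiplying \eqref{ODE} by $\bar v$ and integrating gives $\int r^2|(v/r)'|^2+F(\lambda y^2+m^2)|v|^2=0$, which is impossible when $(m,\ell)\neq(0,0)$. So $K$ changes sign. That is, $s\neq0$ and $K=s(y_0-y)$ for some $r_0=1/y_0\in\,]r_-,r_+[$. Replacing $v$ by $\bar v$ if necessary, we have $\Im(\bar vv')>0$ and
\begin{equation}\label{ends}
v'/v=\ii|K|+O(F)\qquad(x\to\pm\infty).
\end{equation}

\paragraph{Step 2: choice of the discs.}
We choose $\psi$ and a splitting $\V=\V_0+(y-y_0)^2\theta$ such that, with $\varphi_0=1/(\psi|y-y_0|)$,
\begin{equation}\label{split}
\psi''/\psi\leq\V_0\leq\varphi_0''/\varphi_0,\qquad(\varphi_0^2\theta')'\geq0\qquad(r\neq r_0).
\end{equation}
As $\varphi_0^2\theta'=-\psi^{-2}H\theta_y$, the last inequality will follow from Lemma \ref{convex}.

\emph{Case I: \textup{(a)} or \textup{(b)} holds.} Then $\lambda a^2+m^2\geq2L$, because $L<a^2$. Take $\psi=r+r_0$ and $\V_0=GU$. The function $\theta$ has the form \eqref{theta} with $\alpha=\lambda+2L$ and $\beta=\alpha a^2+m^2-2L>0$. Lemmas \ref{convex} and \ref{poly} give \eqref{split}.

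\emph{Case II: $\ell=0$ and $r_0<2r_-$.} This covers the rest of (c). Take $\psi=r$, $\V_0=\psi''/\psi$ and $\theta=m^2\Theta$, which may be zero. We have
\[
\psi\varphi_0'-\psi'\varphi_0=\mathrm{sign}(r_0-r)\,\Theta\,\frac{2r-r_0}{r_0r^2}.
\]
On $r>r_0/2$, both $\Theta$ and $(2r-r_0)/r^2$ are positive, increasing for $r<r_0$, and decreasing for $r>r_0$. So this Wronskian increases on each side, which gives \eqref{split}. In this case we have only used that $r>r_0/2$.

\paragraph{Step 3: two opposite signs.}
By Lemma \ref{convex}, the set $\{r\neq r_0,\ \theta<s^2\}$ is the union of two half-lines $I_-=\,]-\infty,x_-[$ and $I_+=\,]x_+,\infty[$, with $x_-\leq x(r_0)\leq x_+$. On $I_\pm$, let $\Xi=(s^2-\theta)^{-1/2}$ and $\varphi=\varphi_0\Xi$. Then $f^{-2}-P=\V_0$, and
\[
\frac{\varphi''}{\varphi}=\frac{\varphi_0''}{\varphi_0}+\frac{\Xi^2}{2\varphi_0^2}(\varphi_0^2\theta')'+\frac34\,\Xi^4\theta'^2\geq\V_0 .
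\]
So \eqref{pair} holds. Next,
\[
w=\psi^2F\,\partial_r\Big(\frac{rr_0}{\psi^2|r-r_0|}\,\Xi\Big).
\]
In both cases the fraction has a nonzero $r$-derivative with the sign of $r_0-r$, including at $r_\pm$. The factor $\Xi$ is monotone in the same direction. Hence $\mp w\geq c_0F$ on $I_\pm$ for some $c_0>0$.

At both ends, $p$, $q$ and $1/f-|K|$ are $O(F)$, so $e=O(F^2)$ by \eqref{ends}. Thus $e/w\to0$ as $x\to\pm\infty$. Lemma \ref{disc} and its mirror statement give $e\leq0$ on $I_\pm$. For $\chi=|v/\psi|^2$ we have $\chi'=2(\xi-p)\chi$, and therefore
\begin{equation}\label{signs}
\chi'\geq0\ \text{ on }I_-,\qquad\chi'\leq0\ \text{ on }I_+ .
\end{equation}
On $[x_-,x_+]$ we have $P\leq-\V_0\leq-\psi''/\psi$. Also $(v/\psi)'$ never vanishes, since $\Im(\bar vv')\neq0$. So
\[
(\psi^2\chi')'=2\psi^2|(v/\psi)'|^2-2(P+\psi''/\psi)|v|^2>0
\]
on a neighbourhood of $[x_-,x_+]$. This contradicts \eqref{signs}.

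\paragraph{Step 4: large charges.}
For (d) it remains to treat $\ell=0$, $m^2<2L$ and $r_0\geq2r_-$. We use the functions of Case II, which satisfy \eqref{pair} on $I_\pm\cap\{r>r_0/2\}$. Let $r_1=3r_0/4\in[\frac32r_-,\frac34r_+]$. If $e\leq0$ at $r_1$, then Step 3 applies with $I_-$ replaced by $[x(r_1),x_-[$. We show that this is so for large $|s|$, with constants uniform in $r_0$ and $m$.

On $[r_-,r_1]$, the function $|s|f=|y-y_0|^{-1}(1-\theta/s^2)^{-1/2}$ is bounded above and below, with bounded $r$-derivatives. The function $\phi=f^{1/2}\exp(\ii\int\dd x/f)$ solves $\phi''+P\phi=R\phi$, where $R=(f^{1/2})''/f^{1/2}-\V_0$ and $|R|+|R'|\leq CF$. By \eqref{ends}, we may normalize $v=\phi g$ so that $g\to1$ at $-\infty$. Then
\[
g'=-\phi^{-2}\int_{-\infty}^xR\phi^2g\,\dd x .
\]
Gronwall's lemma gives $g=O(1)$ and $g'=O(F)$. One integration by parts in the oscillating factor of $\phi^2$ improves this to $g'=O(F/|s|)$. Hence $v'/v=\phi'/\phi+O(1/|s|)$.

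Now $\phi'/\phi=(p+q)/2+\ii/f$ is the centre of the disc. At $r_1$ its radius is
\[
\frac{f'}{2f}-\frac Fr=\frac{F(r_1)}{r_1}+O(s^{-2}),
\]
which is bounded below. So $e\leq0$ at $r_1$ when $|s|\geq s_1$.

\paragraph{Step 5: growing modes.}
If $s=0$, a growing mode would be an eigenfunction of the nonnegative operator $-\partial_x^2+\V$ with eigenvalue $\omega^2\notin[0,\infty[$, which is impossible. If $s\neq0$, first increase $m$ until (b) holds, then let $s$ tend to $0$. By Steps 1--4 no real mode occurs on this path. By Lemma \ref{Jost} there was no growing mode at its start.\qed

\begin{remark}
Steps 1--3 also show that there is no real mode with $\omega\neq0$ when $\Lambda=m=0$ and $0<|Q|<M$, the outgoing condition at infinity being $v\sim c_+\ee^{-\ii S}$. This is the qualitative form of the hypothesis made in \cite{Ga}. Use Case I with $a=d=L=\beta=0$. In Lemma \ref{convex}, $G/y^2$ is decreasing and $\Delta_0,\Delta_1>0$. In Lemma \ref{poly}, $N=Q^2N_1+\sigma N_2\geq0$. At infinity, $p\sim1/r$, $q\sim-1/r$ and $v'/v-\ii/f=O(r^{-2})$, so $e<0$ there.
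\end{remark}

\subsection{Exceptional masses}
\begin{proposition}\label{finite}
For fixed $s\neq0$ and $\ell=0$, only finitely many $m\geq0$ admit a real mode.
\end{proposition}
\begin{proof}
Let $W(\omega,\mu)$, with $\mu=m^2$, be the entire factor of $\W$ in Lemma \ref{Jost}. Consider the analytic set
\[
Z=\big\{(\omega,\mu)\in\mathbb{C}^2:\ W(\omega,\mu)=W(\bar\omega,\bar\mu)=0\big\},
\]
and let $Z_1$ be the union of its one dimensional components. If $(\omega,\mu)\in Z$ and $\mu\in[0,2L]$, then $\omega$ or $\bar\omega$ is the frequency of a mode. So the part of $Z$ over $[0,2L]$ is compact, and by Theorem \ref{T1} no point of $Z$ lies over $2L$.

The set of $\mu\in[0,2L]$ over which $Z_1$ has a point is therefore closed. By compactness, $\mu$ is not constant on any component of $Z_1$ through such a point. So this set is also relatively open, by the open mapping theorem. As it omits $2L$, it is empty. Real modes thus correspond to isolated points of $Z$ in a compact set, and there are finitely many of those.
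\end{proof}

\begin{remark}\label{R1}
Start from parameters with $m>0$ for which \cite{BH} gives a growing mode, and increase $m^2$ to $2\Lambda/3$. By Theorem \ref{T1} and Lemma \ref{Jost}, some intermediate mass admits a real mode.
\end{remark}

\section{Analytic scattering theory}\label{S4}

Until Subsection \ref{sum} we work on one harmonic, that is, with \eqref{KG} and $m>0$.

\subsection{Hamiltonian formulation}
Let $h_0=-\partial_x^2+\V$ and $D=-\ii\partial_t$. For $\bu=(u,Du)$, equation \eqref{KG} reads $D\bu=\dot H\bu$ with
\[
\dot H=\begin{pmatrix}0&1\\h_0-k^2&2k\end{pmatrix}.
\]
The energy space is the completion of $C_c^\infty\times C_c^\infty$ for
\[
\|\bu\|^2=E=\|D_tu\|^2+\langle h_0u,u\rangle=\|D_tu\|^2+\|u'-yFu\|^2+\int F(\lambda y^2+m^2)|u|^2 .
\]
This is the norm used in \cite{Be}, and $\E$ is the Hilbert sum of these spaces over all harmonics. Put $\nu^2=\lambda+m^2$. With constants that are uniform when $\nu$ is bounded below,
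\begin{equation}\label{norm}
E\simeq\|D_tu\|^2+\|u'\|^2+\nu^2\|F^{1/2}u\|^2 .
\end{equation}

The equation gives $\frac{\dd}{\dd t}E=2\int k'\,\Im(\bar uu')$. As $|k'|\leq C|s|F$, the evolution is a group with
\begin{equation}\label{local}
\|\ee^{\ii t\dot H}\|\leq\ee^{C|t||s|/\nu}.
\end{equation}
It also gives $\partial_t\Im(\bar uD_tu)=\partial_x\Im(\bar uu')$. Hence, for a real function $\Omega(x)$,
\begin{equation}\label{EO}
E_\Omega:=E+2\int(k-\Omega)\,\Im(\bar uD_tu)\qquad\text{satisfies}\qquad\frac{\dd}{\dd t}E_\Omega=2\int\Omega'\,\Im(\bar uu').
\end{equation}
By density, \eqref{EO} holds if $\Omega=k_\pm$ near $\pm\infty$, and also if $\Omega$ is constant and $u\in L^2$.

For $\Im\omega<0$, the inverse of $h_0-K^2:H^1\to H^{-1}$ has kernel
\[
\mathcal{G}_\omega(x,x')=v_-(\min(x,x'))\,v_+(\max(x,x'))/\W(\omega).
\]
The equation $(\dot H-\omega)(u_0,u_1)=(f_0,f_1)$ is solved by
\[
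u_0=-f_0/K+\mathcal{G}_\omega\big(f_1-kf_0+h_0(f_0/K)\big),\qquad u_1=\omega u_0+f_0 .
\]
So the resolvent is meromorphic in $\Im\omega<0$, with poles of finite rank at the zeros of $\W$. The symmetry $u(t)\mapsto\bar u(-t)$ handles $\Im\omega>0$, and exchanges future and past. Thus the Riesz projection $\Pi$ on the non-real spectrum has finite rank. It vanishes when there is no growing mode.

\subsection{Comparison dynamics}
Let $\Phi\bu=(\Phi_-,\Phi_+)$, where $\Phi_\pm=\frac12(D_t\mp\partial_x)u$. Equation \eqref{KG} implies
\begin{equation}\label{transport}
(D_t\pm\partial_x)\Phi_\pm=-\tfrac12(\V\pm\ii k')u .
\end{equation}
The operators on the left are the transports along principal null geodesics. Let $\mathcal{U}(t)$ be the unitary group on $L^2\oplus L^2$ that solves \eqref{transport} with zero right-hand side. The \emph{inverse wave operators} are
\[
\boldsymbol\Omega^\pm=\mathop{\text{s-lim}}_{t\to\pm\infty}\ \mathcal{U}(-t)\,\Phi\,\ee^{\ii t\dot H}.
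\]
They play the role of the full inverse wave operators of \cite[Section 5.2]{Be}, and their inverses are the wave operators. We will also use
\[
\Psi_\pm(\tau,x)=\ee^{\mp\ii\vartheta(x)}\,\Phi_\pm(\tau\pm x,x),
\]
in terms of which
\begin{equation}\label{UPsi}
\big(\mathcal{U}(-t)\Phi\bu(t)\big)_\pm(x)=\ee^{\pm\ii\vartheta(x)}\,\Psi_\pm(\mp x,x\pm t).
\end{equation}

\subsection{Analytic scattering results}
\begin{proposition}[One harmonic]\label{one}
\begin{enumerate}
\item Suppose there is no real mode. Then $\ee^{\ii t\dot H}$ is uniformly bounded on $\ker\Pi$. For $\bu\in\ker\Pi$, the limits
\[
\mathcal{R}^\pm\bu=\big(\Psi_-(\cdot,\mp\infty),\Psi_+(\cdot,\pm\infty)\big)
\]
exist in $L^2\oplus L^2$. The operators $\boldsymbol\Omega^\pm$ exist on $\ker\Pi$, and they are equal to $\mathcal{R}^\pm$ up to fixed unitary factors. They are isomorphisms onto $L^2\oplus L^2$, and
\begin{equation}\label{flux}
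\|\mathcal{R}^\pm\bu\|^2=\tfrac12\lim_{t\to\pm\infty}E(t).
\end{equation}
\item If there is a real mode, then $\ee^{\ii t\dot H}$ is unbounded on $\ker\Pi$.
\end{enumerate}
\end{proposition}

\begin{proposition}[High harmonics]\label{high}
For every $C_0$ there are $\nu_0$ and $C$ such that $\sup_t\|\ee^{\ii t\dot H}\|\leq C$ whenever $\nu\geq\nu_0$ and $|s|\leq C_0\nu$.
\end{proposition}

\subsection{Proof of the analytic results}
\subsubsection{Integrated decay}
In this paragraph and the next, constants may depend on the harmonic.

\begin{lemma}\label{LED}
If there is no real mode, every solution with data in $\ker\Pi$ satisfies
\[
\iint_{\R^2}F\big(|u|^2+|u'|^2+|\partial_tu|^2\big)\,\dd t\,\dd x\leq CE(0).
\]
\end{lemma}
\begin{proof}
By symmetry it suffices to treat $t\geq0$. We first build an approximate solution with the same data. Let $j_\pm$ be cut-offs equal to $1$ for $\pm x\geq2$ and to $0$ for $\pm x\leq1$. Let $\phi_\pm$ solve $(\partial_t-\ii k_\pm)^2\phi_\pm=\phi_\pm''$, where the initial values of $\phi_\pm$ and $(\partial_t-\ii k_\pm)\phi_\pm$ are the odd extensions of $j_\pm u(0)$ and $j_\pm(\partial_t-\ii k_\pm)u(0)$. By d'Alembert's formula,
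\[
\phi_\pm=\ee^{\ii k_\pm t}\big(g_\pm(t+x)-g_\pm(t-x)\big),\qquad\|g_\pm'\|^2\leq CE(0).
\]
So at each $x$, the $L^2_t$ norms of $\phi_\pm$ and of its first derivatives are at most $C\langle x\rangle E(0)^{1/2}$.

Let $\tilde\jmath_\pm$ equal $1$ for $\pm x\geq1$ and $0$ for $\pm x\leq0$. Let $u_c$ be the exact solution with the compactly supported data $(1-j_+-j_-)\bu(0)$, and let $\chi\in C_c^\infty(\R_t)$ equal $1$ near $0$. Then $u^0=\tilde\jmath_+\phi_++\tilde\jmath_-\phi_-+\chi u_c$ has the same data as $u$ and obeys the desired estimate. Since $\V$ and $\tilde\jmath_\pm(k-k_\pm)$ are $O(F)$, the error $g=\mathcal{P}u^0$ satisfies $\iint F^{-1}|g|^2\leq CE(0)$.

Let $\hat b(\omega)=\int_0^\infty\ee^{-\ii\omega t}b\,\dd t$ be the Laplace transform of $b=u-u^0$. It extends holomorphically to $\Im\omega<0$, because $\Pi\bu(0)=0$. It equals $-\mathcal{G}_\omega\hat g$ away from the zeros of $\W$. Surround these zeros by small disjoint discs inside $\{\Im\omega<0\}$. Outside the discs, Lemma \ref{Jost} gives $\langle\omega\rangle|\mathcal{G}_\omega|+|\partial_x\mathcal{G}_\omega|\leq C\langle x\rangle\langle x'\rangle$, and hence
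\[
\langle\omega\rangle\|F^{1/2}\hat b\|+\|F^{1/2}\hat b'\|\leq C\|F^{-1/2}\hat g\| .
\]
Inside the discs, the left-hand side is at most $CE(0)^{1/2}$ by the maximum principle. The Paley-Wiener theorem now gives the estimate for $b$.
\end{proof}

\subsubsection{Proof of Proposition \ref{one}}
\emph{Boundedness and radiation fields.} Lemma \ref{LED} and the identity for $\dd E/\dd t$ give $E(t)\leq CE(0)$. By the group property, $E(t)\simeq E(0)$. The lemma also shows that $\|F^{1/2}u(t)\|^2$ and its time derivative are integrable. So this quantity tends to $0$ as $|t|\to\infty$.

By \eqref{transport}, $|\partial_x\Psi_\pm(\tau,x)|\leq CF(x)|u(\tau\pm x,x)|$. Minkowski's inequality and Lemma \ref{LED} then show that $\int|\partial_x\Psi_\pm|\,\dd x\in L^2_\tau$. The initial values $\Psi_\pm(\tau,\mp\tau)$ are also in $L^2_\tau$, so $\sup_x|\Psi_\pm|\in L^2_\tau$. By dominated convergence and \eqref{UPsi}, the limits $\mathcal{R}^\pm\bu$ and $\boldsymbol\Omega^\pm\bu$ exist and are unitarily related. Since $E=2\|\Phi\bu\|^2+\int\V|u|^2$, we obtain \eqref{flux}. In particular, $\mathcal{R}^\pm$ is injective with closed range.

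\emph{Surjectivity.} For $\zeta_\pm\in C_c^\infty(\R)$, let
\[
u^a=\ee^{-\ii\vartheta}\zeta_-(t+x)+\ee^{\ii\vartheta}\zeta_+(t-x).
\]
The operator $\mathcal{P}$ multiplies the two terms by $\V+\ii k'$ and $\V-\ii k'$ respectively. So $\|\mathcal{P}u^a(t)\|$ decays exponentially, and by Duhamel's formula $\bu=\lim_{t\to+\infty}\ee^{-\ii t\dot H}(1-\Pi)\bu^a(t)$ exists. The vector $\bu^a(t)$ tends weakly to $0$, so $\Pi\bu^a(t)\to0$. Therefore $\ee^{\ii t\dot H}\bu-\bu^a(t)\to0$, and
\[
\mathcal{R}^+\bu=\big((\partial_\tau-\ii k_-)\zeta_-,\ (\partial_\tau-\ii k_+)\zeta_+\big).
\]
Such pairs are dense in $L^2\oplus L^2$. The past case follows by symmetry.

\emph{Real modes.} Let $v$ be a real mode. By Step 1 of the proof of Theorem \ref{T1}, $\omega\neq k_\pm$. For $t\geq2$ put $u^a=\ee^{\ii\omega t}v(x)\chi(t-|x|)$, where $\chi$ is smooth, vanishes on $]-\infty,0]$ and equals $1$ on $[1,\infty[$. Since $v'\pm\ii Kv=O(F)$ for $\pm x>0$, the norm $\|\mathcal{P}u^a(t)\|$ decays exponentially. If the evolution were bounded on $\ker\Pi$, then $(1-\Pi)\bu^a(t)$ would be bounded by Duhamel's formula. But $\|\bu^a(t)\|\simeq t^{1/2}$, and $\Pi\bu^a(t)=o(t^{1/2})$ because $t^{-1/2}\bu^a(t)$ tends weakly to $0$. This is a contradiction.\qed

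\subsubsection{Proof of Proposition \ref{high}}
For large $\nu$ we have $\V\geq0$, and (a) or (b) holds. So $\Pi=0$, and $A=\sup_t\|\ee^{\ii t\dot H}\|$ is finite by Proposition \ref{one}. Suppose the conclusion fails. Then there is a sequence of parameters with $\nu\to\infty$ and $A\to\infty$. After passing to a subsequence,
\[
s/\nu\to\bar s,\qquad\lambda/\nu^2\to\bar\alpha,\qquad m^2/\nu^2\to\bar\beta,\qquad\bar\alpha+\bar\beta=1 .
\]
Constants below are independent of $\nu$. For a solution $u$, write $\MM=\sup_tE(t)$.

\medskip\noindent\textbf{Claim.} \emph{Every $\varpi\in\R\cup\{\infty\}$ has a neighbourhood $\mathcal{O}$ such that, for large $\nu$, each solution whose time frequencies lie in $\nu\mathcal{O}$ satisfies $\MM\leq CE(0)$.}\medskip

Assume the claim, and take a finite smooth partition of unity $(\chi_j)$ subordinate to these neighbourhoods. Each $\chi_j(D/\nu)$ is a multiple of the identity plus a convolution in time with a Schwartz function at scale $1/\nu$. Using \eqref{local} for $|t|\leq1$ and the bound $A$ for $|t|>1$, we get
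\[
\|(\chi_j(D/\nu)\bu)(0)\|\leq C(1+A/\nu)\|\bu(0)\| .
\]
The claim then gives $A\leq C(1+A/\nu)$, which contradicts $A\to\infty$.

To prove the claim we use the inequalities of Bernstein and Bohr for bounded functions of $t$ with values in a Banach space. Put $\omega_0=\nu\varpi$. They state that
\begin{align*}
\sup_t\|(D-\omega_0)u\|&\leq C\varepsilon\nu\sup_t\|u\|&&\text{if the frequencies satisfy }|\omega-\omega_0|\leq\varepsilon\nu,\\
\sup_t\|u\|&\leq C(R\nu)^{-1}\sup_t\|Du\|&&\text{if the frequencies satisfy }|\omega|\geq R\nu .
\end{align*}
We also use the identity
\begin{equation}\label{diff}
E_\Omega-E=2\int(k-\Omega)(\omega_0-k)|u|^2+2\Re\int(k-\Omega)\,\bar u\,(D-\omega_0)u .
\end{equation}

\paragraph{Case 1: $\varpi=\infty$.}
Apply Bohr's inequality in $L^2(-N,N)$ with $Du=ku-\ii D_tu$, take $R$ large, and let $N\to\infty$. This gives $\nu\|u(t)\|\leq CR^{-1}\MM^{1/2}$. With $\Omega=0$, the quantity $E_\Omega$ is conserved and $|E_\Omega-E|\leq CR^{-1}\MM$. The claim follows for large $R$.

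\paragraph{Case 2: $\varpi$ is finite and not of the form $\bar sy_0$ with $y_0\in[a,1]$.}
For large $\nu$ we have $|\omega_0-k|\geq\gamma\nu$ with $\gamma>0$ fixed. Apply Bernstein's inequality in $L^2(-N,N)$ to $(\omega_0-k)u=-\ii D_tu-(D-\omega_0)u$. For small $\varepsilon$ we get $\nu\|u(t)\|\leq C\MM^{1/2}$, with $C$ independent of $\varepsilon$. Choose the constant $\Omega\in\{k_-,k_+\}$ for which $(k-\Omega)(\omega_0-k)\geq0$. By \eqref{diff} and \eqref{EO},
\[
E(t)\leq E_\Omega(0)+C\varepsilon\MM\leq E(0)+C\MM^{1/2}E(0)^{1/2}+C\varepsilon\MM .
\]
The claim follows for small $\varepsilon$.

\paragraph{Case 3: $\varpi=\bar sy_0$ with $y_0\in[a,1]$.}
Consider the limiting potential
\[
P_0=(\varpi-\bar sy)^2-F(\bar\alpha y^2+\bar\beta)=(y-y_0)^2(\bar s^2-\theta).
\]
Here $\theta$ has the form \eqref{theta}. By Lemma \ref{convex}, $\{P_0<0\}$ is a nonempty interval whose closure contains $r_0$. At every other point of $[r_-,r_+]$, the derivative $\partial_rP_0$ is nonzero: negative to the left of this interval and positive to its right. This includes the point $r_0$ when $r_0=r_\pm$, because $\partial_rP_0=-F_r(\bar\alpha y^2+\bar\beta)$ there.

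Let $B\subset\{P_0<0\}$ be a nondegenerate compact interval on which $|y-y_0|\leq\delta$. If $\varepsilon$ is small, $\nu$ is large and $|\omega-\omega_0|\leq\varepsilon\nu$, then $\nu^{-2}P$ is close to $P_0$ in $C^1([r_-,r_+])$. Consequently:
\begin{equation}\label{barrier}
P\leq-c_0\nu^2\text{ on }B,\qquad\{P<0\}=\,]x_1,x_2[,\qquad P'\leq0\text{ for }x\leq x_1,\qquad P'\geq0\text{ for }x\geq x_2 .
\end{equation}
The points $x_1,x_2$ are finite when $\omega\neq k_\pm$.

Let $\Omega=s\,\Upsilon(x)$, where $\Upsilon$ decreases from $1$ to $a$ and $\Upsilon'$ is supported in the interior of $B$. Then $|k-\Omega|\leq C_\delta\nu F$. Moreover
\[
(y-\Upsilon)(y_0-y)\geq-C\delta F,
\]
with $C$ independent of the small parameter $\delta$. Indeed, this product can be negative only where $|y-y_0|\leq\delta$. If $a<y_0<1$, then $F$ is bounded below there. If $y_0=a$, negativity forces $0<y-\Upsilon\leq y-a\leq\delta$, while $|y-y_0|\leq CF$. The case $y_0=1$ is symmetric.

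Now use \eqref{diff}, \eqref{norm}, and Bernstein's inequality for the norm $\|F^{1/2}\cdot\|$. As $\nu\to\infty$, we find
\[
E(t)\leq E_\Omega(t)+\big(C\delta+C_\delta\varepsilon+o(1)\big)\MM,\qquad E_\Omega(0)\leq C_\delta E(0).
\]
We choose $\delta$, and then $\varepsilon$, so that the bracket is less than $1/2$ for large $\nu$. It remains to show that
\begin{equation}\label{drift}
|E_\Omega(t)-E_\Omega(0)|\leq C\nu^{-2}\MM .
\end{equation}

By Lemma \ref{LED}, $u$ has a unitary Fourier transform $v(\omega,x)$ in time, which solves \eqref{ODE} for almost every $\omega$. Let $N(\omega)^2$ be the sum of the lower limits of $|v'|^2+K^2|v|^2$ at the two ends. Fatou's lemma, Plancherel's formula and \eqref{flux} give
\[
\int N^2\,\dd\omega\leq2\|\mathcal{R}^+\bu\|^2+2\|\mathcal{R}^-\bu\|^2\leq2\MM .
\]
Since $(|v'|^2+P|v|^2)'=P'|v|^2$ and $P\leq K^2$, \eqref{barrier} implies $|v'|\leq N$ at $x_1$ and at $x_2$. Between these points, $g=v'$ solves $(g'/|P|)'=g$. The maximum principle gives $|v'|\leq N$ on $[x_1,x_2]$.

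Let $\chi\in C_c^\infty(B)$ equal $1$ on the support of $\Upsilon'$. Multiplying \eqref{ODE} by $\chi^2\bar v$ and integrating gives
\[
\int\chi^2\big(|v'|^2+|P||v|^2\big)\leq CN\|\chi v\| .
\]
As $|P|\geq c_0\nu^2$ on $B$, it follows that $\int\chi^2(|v'|^2+\nu^2|v|^2)\leq C\nu^{-2}N^2$. By \eqref{EO} and Plancherel's formula,
\[
|E_\Omega(t)-E_\Omega(0)|\leq C\iint\chi^2\big(|u'|^2+\nu^2|u|^2\big)\,\dd t\,\dd x\leq C\nu^{-2}\MM .
\]
This proves \eqref{drift}, the claim, and the proposition.\qed

\subsubsection{Proof of the analytic parts of Theorems \ref{T2} and \ref{T3}}\label{sum}
On the harmonic $(\z,\ell)$, the charge is $\z s$ and $\nu^2=\lambda+\z^2m^2$. So $|\z s|\leq(|s|/m)\nu$, and Proposition \ref{high} bounds the evolution uniformly on all but finitely many harmonics. By Theorem \ref{T1}, a mode can occur only if $\ell=0$, $\z^2m^2<2L$ and $|\z s|<s_1$. This proves the assertions on the non-real spectrum.

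Let $\mathcal{N}(s)$ be the set of $m>0$ for which some harmonic has a real mode. It is empty if $s=0$. Otherwise, only the finitely many $\z$ with $|\z s|<s_1$ contribute, so $\mathcal{N}(s)$ is finite by Proposition \ref{finite}.

If $m\in\mathcal{N}(s)$, part 2 of Proposition \ref{one} gives unboundedness. If $m\notin\mathcal{N}(s)$, part 1 applies on every harmonic, and the evolution is bounded on $\ker\Pi$ by a single constant. Then \eqref{flux} bounds $\boldsymbol\Omega^\pm$ and its inverse uniformly over the harmonics. The strong limits extend to the Hilbert sum by density.

Under (b), (c) or (d), no harmonic has a mode, so $\Pi=0$ and $m\notin\mathcal{N}(s)$. The same holds for small $|s|$. Indeed, only finitely many harmonics satisfy $\ell=0$ and $\z^2m^2<2L$. They have no mode at $s=0$, and this persists for small $|s|$ by Lemma \ref{Jost}.\qed

\section{Geometric interpretation}\label{S5}

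\subsection{Energy spaces and traces on the horizons}
As in \cite{Be}, let $\dot{\mathscr{E}}_\pm$ be the completion of $C_c^\infty(\mathscr{H}^\pm)\times C_c^\infty(\mathscr{I}^\pm)$, restricted to nonzero Fourier modes, for the norm
\[
\|(\zeta_-,\zeta_+)\|^2=\|X_-\zeta_-\|_{L^2}^2+\|X_+\zeta_+\|_{L^2}^2 .
\]
On a harmonic, $X_\pm$ acts as $\partial_\tau-\ii k_\pm$, which has dense range in $L^2$. So $X=(X_-,X_+)$ extends to a unitary map from $\dot{\mathscr{E}}_\pm$ onto the corresponding $L^2$ space.

Assume $m\notin\mathcal{N}(s)$, and take smooth compactly supported data in $\ker\Pi$. Such data are dense in $\ker\Pi$, which has finite codimension. The solution is smooth up to the horizons, and we denote the traces of $u$ by $\mathbb{T}^\pm\bu$. On a harmonic, $u$ is represented in the coordinates \eqref{star} by $\tilde u_\pm(\tau,x)=\ee^{\mp\ii\vartheta}u(\tau\pm x,x)$. Differentiating gives
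\[
\Psi_\pm=(\partial_\tau-\ii k)\tilde u_\pm\mp\tfrac12F\,\partial_r\tilde u_\pm .
\]
The last term vanishes on the horizons. Therefore $X\mathbb{T}^\pm\bu=\mathcal{R}^\pm\bu$.

\subsection{Solution of the Goursat problem}
By Subsection \ref{sum}, $\mathcal{R}^\pm$ is an isomorphism from $\ker\Pi$ onto $L^2$. Hence the traces extend to isomorphisms
\[
\mathbb{T}^\pm=X^{-1}\mathcal{R}^\pm:\ker\Pi\longrightarrow\dot{\mathscr{E}}_\pm .
\]
Given $\zeta\in\dot{\mathscr{E}}_\pm$, the function $\bu(t)=\ee^{\ii t\dot H}(\mathbb{T}^\pm)^{-1}\zeta$ is the unique solution in $C^0(\R;\ker\Pi)$ with trace $\zeta$. It satisfies $C^{-1}\|\zeta\|\leq\|\bu(t)\|\leq C\|\zeta\|$ for all $t$. This completes the proofs of Theorems \ref{T2} and \ref{T3}.\qed

\end{document}
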